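\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newcommand{\cB}{{\cal B}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cJ}{{\cal J}}

\begin{document}

\title{Anomalous transport and stable insulators in massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether a holographic massive gravity theory can be an electric insulator and keep a nonzero chiral magnetic conductivity. For a general class of five dimensional models with a gauge Chern-Simons term, and with full backreaction, we derive a stability bound relating the two conductivities. It forces the anomalous conductivities to vanish in every stable incompressible insulating limit. The anomalous insulators proposed so far in massive gravity turn out to be unstable. We then construct a compressible one with the same field content. Its DC conductivity vanishes with an Arrhenius law, its anomalous conductivities stay finite as $T\to0$, and it is linearly stable in all channels at every temperature.
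\end{abstract}

\section{Introduction}

A chiral anomaly produces equilibrium currents along a magnetic field or a vortex~\cite{FKW,SS}. These currents do not dissipate, so one expects them to survive disorder. It is natural to ask if they survive even when the disorder is strong enough to stop ohmic conduction.

Meg\'{\i}as~\cite{Megias} addressed this question in five dimensional versions of the massive gravity models of~\cite{GKL,BP}. He found a locus of parameters on which the DC conductivity $\sigma_{DC}$ vanishes while the chiral magnetic conductivity $\sigma^\cB$ does not. Copetti, Fern\'andez-Pend\'as, Landsteiner and Meg\'{\i}as~\cite{CFLM} then showed that all four anomalous conductivities are independent of the disorder couplings, in line with the universality result of~\cite{GP}. More recent work deals with broken $U(1)$ symmetries~\cite{TRLM}. It was noted in~\cite{GKL,CFLM} that a negative $\sigma_{DC}$ signals an instability, but the stability of the anomalous insulator itself was not established.

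There is reason to doubt it. The Chern-Simons term which produces $\sigma^\cB$ also drives a helical instability~\cite{DH,NOP}. This instability has been studied numerically with momentum relaxation~\cite{AK}, and it is enhanced by a small gauge kinetic function in models of QCD~\cite{DJJP}. A small gauge kinetic function is also what makes the models of~\cite{GKL,BP} insulating.

In this work we obtain two analytic results. The first is the stability bound~(\ref{eq:bound}), valid for arbitrary coupling functions, temperature, density and disorder strength. It excludes incompressible anomalous insulators, and it gives $\sigma_{DC}>|\sigma^\cB|/20$ in the exponential model of~\cite{BP}. The second is an explicit model, Eq.~(\ref{eq:model}), in which
\begin{equation}
\sigma_{DC}/k=e^{-(\Delta+o(1))/T}\,,\qquad \sigma^\cB\to\textrm{const}\neq0\qquad (T\to0)\,,
\label{eq:main}
\end{equation}
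where $k$ is the disorder scale and $\Delta>0$. This holds on an open set of parameters, and we prove that the corresponding black branes have no growing modes at any temperature or momentum.

\section{Kubo formulae}

Let $a_0^i$ and $h_0^i$ be static sources for the charge current $J^i$ and the energy current $T^{0i}$. The anomalous conductivities are the terms linear in momentum of the static two point functions of these currents~\cite{KW,ALP}. Equivalently, the parity odd part of the quadratic functional which generates the covariant currents is
\begin{equation}
W_{\rm odd}=\frac12\int d^4x\left[\sigma^\cB\,a_0\cdot\nabla\times a_0+2\sigma^\cV\,a_0\cdot\nabla\times h_0+\sigma^\cV_\varepsilon\,h_0\cdot\nabla\times h_0\right],
\label{eq:kubo}
\end{equation}
and $\sigma_\varepsilon^\cB=\sigma^\cV$. We keep the $U(1)^3$ anomaly and take the mixed gauge-gravitational anomaly to vanish, as it does when the chiral charges add up to zero. The bulk term for the latter has higher derivatives and is meaningful only perturbatively.

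\section{Transport in massive gravity}

\subsection{The model}

In units $16\pi G=1$ we consider
\begin{equation}
S=\int d^5x\sqrt{-g}\left[R+12-V(X)-\frac{Y(X)}4G^{MP}G^{NQ}F_{MN}F_{PQ}+\frac\kappa3\epsilon^{MNPQR}A_MF_{NP}F_{QR}\right],
\label{eq:action}
\end{equation}
with the usual boundary terms. There are three Stueckelberg scalars $\phi^I$, and $X=\frac13g^{MN}\partial_M\phi^I\partial_N\phi^I$. The tensor $G^{MN}$ is the inverse of the disformal metric~\cite{Bek}
\begin{equation}
G_{MN}=g_{MN}+\ell(X)\,\partial_M\phi^I\partial_N\phi^I\,.
\end{equation}
The functions $V,Y,\ell$ are smooth, with $V(0)=0$, $V_X(0)>0$ and $Y(0)=1$. We take $\ell\ge0$, so that the light cone of $G$ lies within that of $g$, and define
\begin{equation}
w=\frac1{1+X\ell}\in(0,1]\,,\qquad C=8\kappa\,.
\end{equation}
The models of~\cite{BP} have $w=1$. The term linear in $\ell$ has the form of the coupling $\cJ$ of~\cite{Megias,GKL}.

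The black branes have $\phi^I=kx^I$, so that $X=k^2/r^2$, and
\begin{equation}
ds^2=-fdt^2+\frac{dr^2}f+r^2d\vec x^{\,2}\,,\qquad A_t'=\frac\rho{r^3Y}\,,\qquad 3(r^2f)'=r^3(12-U)\,,
\label{eq:bg}
\end{equation}
where $U=V+e$ and $e=\rho^2/(2r^6Y)$. At the horizon $f(r_h)=A_t(r_h)=0$. The chemical potential is $\mu=A_t(\infty)$, and the temperature $T=r_h(12-U(r_h))/12\pi$ is taken to be positive. It is convenient to introduce
\begin{equation}
b=\frac f{r^2}\,,\qquad \sigma(r)=rYw\,,\qquad m=\frac X3\left(V_X-e\frac{Y_X}Y\right),\qquad M=m+(1-w)e\,.
\end{equation}
We always assume $Y>0$ and $m>0$ for $r\ge r_h$. These are the standard conditions against ghosts and gradient instabilities~\cite{BP}. Equation~(\ref{eq:bg}) and its derivative give
\begin{equation}
rb'+4b=4-\frac U3\,,\qquad (r^5b')'=2r^3(m+e)=\rho wA_t'+2r^3M\,.
\label{eq:b}
\end{equation}
In particular $b$ increases from $0$ at the horizon to $1$ at the boundary.

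\subsection{Vector fluctuations}

We take the momentum along $z$ and use the gauge $\phi^I=kx^I$. For $i=1,2$ we set $A_i=a^i$ and replace $dx^i\to dx^i+h^i_\mu dx^\mu$ in the metric, with $\mu=t,r,z$. The index $i$ is left implicit.

The Einstein term gives the Kaluza-Klein kinetic term of $h_\mu$. The invariant $X$ becomes $X(1+r^2h_\mu h^\mu/3)$. In the photon metric we complete the square,
\begin{equation}
r^2(dx+h)^2+\ell k^2dx^2=\frac{r^2}w(dx+wh)^2+r^2(1-w)h^2\,.
\end{equation}
Hence the radial electric field enters the Lagrangian as
\[
\frac{r^3Y}2\,\frac{[A_t'-w(a'h_t-\dot ah_r)]^2}{1+r^2(1-w)(fh_r^2-h_t^2/f)}\,.
\]
Collecting terms, the quadratic Lagrangian is
\begin{align}
{\cal L}={}&\frac\sigma2\left[\frac{\dot a^2}f-fa'^2-\frac w{r^2}(\partial_za)^2\right]+\frac C2A_t'\,a\cdot\nabla\times a-\rho w(a'h_t-\dot ah_r)+\frac{r^5}2(h_t'-\dot h_r)^2\nonumber\\
&+\frac{r^3}2\left[\frac{(\partial_zh_t-\dot h_z)^2}f-f(\partial_zh_r-h_z')^2\right]+r^5M\left(\frac{h_t^2}f-fh_r^2\right)-r^3m\,h_z^2\,.
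\label{eq:L}
\end{align}
We have integrated the Chern-Simons term by parts and dropped the boundary term, as appropriate for covariant currents.

The action of~\cite{Megias,CFLM} is obtained from $V=3X/2$, $Y=1$ and $G^{MN}=g^{MN}-\frac\cJ2\partial^M\phi^I\partial^N\phi^I$ by omitting the term of order $\cJ^2$. At quadratic order this term contains only $(\partial_za)^2$. That model is therefore described by Eq.~(\ref{eq:L}) with
\begin{equation}
w=1-\frac{\cJ k^2}{2r^2}\,,\qquad \frac{\sigma w}{r^2}(\partial_za)^2\;\longrightarrow\;\frac{2w-1}r(\partial_za)^2\,.
\label{eq:Jmodel}
\end{equation}

\subsection{Electric DC conductivity}

Following~\cite{DG}, we take $a=-Et+a(r)$, $h_t(r)$ and $h_r(r)$. The current $J=-\sigma fa'-\rho wh_t$ is independent of $r$, and the $h_r$ equation gives $fh_r=-\rho wE/(2r^5M)$. Regularity at the future horizon requires $fa'=-E$ and $h_t=fh_r$ there. We find
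\begin{equation}
\sigma_{DC}=\sigma\left(1+\frac{ew}M\right)\Big|_{r_h}\ \ge\ \sigma(r_h)\,.
\label{eq:DC}
\end{equation}
For the couplings~(\ref{eq:Jmodel}) this is the formula of~\cite{Megias,CFLM}.

\subsection{Anomalous transport}

At zero frequency and momentum the equations are
\[
(\sigma fa'+\rho wh_t)'=0\,,\qquad (r^5h_t')'+\rho wa'=2r^5Mh_t/f\,.
\]
Using Eq.~(\ref{eq:b}) and the identity
\begin{equation}
\sigma fA_t'=\rho wb\,,
\label{eq:id}
\end{equation}
one checks that the regular solution with sources $a_0,h_0$ is $a=a_0+(\mu-A_t)h_0$, $h_t=bh_0$. At first order in momentum, the on-shell action is the Chern-Simons term of Eq.~(\ref{eq:L}) evaluated on this solution. Comparison with Eq.~(\ref{eq:kubo}) gives
\begin{equation}
\sigma^\cB=C\mu\,,\qquad \sigma^\cV=\sigma_\varepsilon^\cB=\frac C2\mu^2\,,\qquad \sigma_\varepsilon^\cV=\frac C3\mu^3\,.
\label{eq:anom}
\end{equation}
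These are the expected values~\cite{CFLM,GP}. What remains is to find which values of $\mu$ an insulator can sustain.

\section{A stability bound on the conductivities}

\subsection{Energy of the fluctuations}

Let $\pi_a,\pi_r,\pi_z$ be the momenta of $a,h_r,h_z$ in Eq.~(\ref{eq:L}). The field $h_t$ enters the Hamiltonian algebraically. After eliminating it, the energy per unit volume is $\cE=\cE_1+\cE_2$, with
\begin{align}
2\cE_1&=\int dr\,\Big\langle\sigma fa'^2+\frac{\sigma w}{r^2}(\partial_za)^2-CA_t'\,a\cdot\nabla\times a\nonumber\\
&\hspace{2.2cm}+\frac{\pi_r^2}{r^5}+\frac{f\pi_z^2}{r^3}+\frac{f(\pi_r'+\partial_z\pi_z-\rho wa')^2}{2r^5M}\Big\rangle\,,\label{eq:E1}\\
2\cE_2&=\int dr\,\Big\langle\frac f\sigma(\pi_a-\rho wh_r)^2+r^3f(\partial_zh_r-h_z')^2+2r^5Mfh_r^2+2r^3mh_z^2\Big\rangle\,.
\end{align}
Brackets denote the spatial average. We call a brane \emph{stable} if the energy of every normalizable fluctuation is non-negative. Two standard arguments~\cite{LMP,HW,PW} relate this to the time evolution.

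First, a mode which grows exponentially vanishes at the horizon on slices of constant $t$. Its energy is conserved and tends to zero as $t\to-\infty$, so it is zero. There are thus no growing modes if the energy is positive on all fluctuations which are not pure gauge.

Second, a negative value of $\cE_1$ implies exponential growth. Regard $\Phi=(a,\pi_r,\pi_z)$ as coordinates, with momenta $(\pi_a,-h_r,-h_z)$. Then $\cE_1$ is a potential energy and $\cE_2=\frac12\|\dot\Phi\|^2$ is a positive kinetic energy. The norm is the one dual to $2\cE_2$, and it obeys
\begin{equation}
\|\Phi\|^2\le\int dr\,\Big\langle\frac{\sigma a^2}f+\frac{(\pi_r-\rho wa)^2}{2r^5Mf}+\frac{\pi_z^2}{2r^3m}\Big\rangle\,.
\label{eq:norm}
\end{equation}
If $2\cE_1=-\gamma^2\|\Phi\|^2<0$, take the initial velocity $\dot\Phi=\gamma\Phi$ with $\gamma>0$, so that $\cE=0$. The function $I=\|\Phi\|^2$ then satisfies $\ddot I=4\|\dot\Phi\|^2\ge\dot I^2/I$. Hence $\ln I$ is convex and $I(t)\ge I(0)e^{2\gamma t}$.

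\subsection{The bound}

We may take $\rho>0$. Let $\alpha(r)$ have compact support outside the horizon, and consider the helical data
\begin{equation}
a=\alpha\,\hat e\,,\qquad \pi_r=\Pi\,\hat e\,,\qquad\pi_z=0\,,\qquad \Pi(r)=\rho\int_{r_h}^rw\alpha'\,dr\,,
\label{eq:trial}
\end{equation}
with $\hat e=(\cos pz,-\sin pz)$. Their norm~(\ref{eq:norm}) is finite, since $r^5Mf\sim r^5$ at large $r$. The last term of Eq.~(\ref{eq:E1}) vanishes and $\nabla\times a=pa$, so
\begin{equation}
2\cE_1=\int dr\left[\sigma f\alpha'^2+\frac{\Pi^2}{r^5}+p^2\frac{\sigma w}{r^2}\alpha^2-CpA_t'\alpha^2\right].
\label{eq:Etrial}
\end{equation}

The term $\Pi^2/r^5$ is the backreaction, and it opposes the instability. The key step is that Einstein's equations limit its size. Define $u=\rho w\alpha'^2/A_t'\ge0$, so that $\sigma f\alpha'^2=bu$ by Eq.~(\ref{eq:id}). The Cauchy-Schwarz inequality and Eq.~(\ref{eq:b}), with $M>0$ and $b'(r_h)>0$, give
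\begin{equation}
\Pi(r)^2\le\int_{r_h}^r\rho wA_t'\;\int_{r_h}^ru\ \le\ r^5b'(r)\int_{r_h}^ru\,.
\end{equation}
Exchanging the order of integration, $\int\Pi^2/r^5\le\int(1-b)u$. The first two terms of Eq.~(\ref{eq:Etrial}) therefore add up to at most $\int u$, and the blackening factor has dropped out.

We now use $A=A_t(r)\in(0,\mu)$ as the radial coordinate. This gives
\[
2\cE_1\le\int dA\left[\rho w(\partial_A\alpha)^2+\frac{p^2}\rho\sigma^2\alpha^2-Cp\,\alpha^2\right].
\]
Minimizing over $p$, we conclude that every stable brane satisfies
\begin{equation}
C^2\left(\int_0^\mu\alpha^2dA\right)^2\le4\int_0^\mu w(\partial_A\alpha)^2dA\;\int_0^\mu\sigma^2\alpha^2dA\,.
\label{eq:master}
\end{equation}
By approximation this holds for all Lipschitz $\alpha$ which vanish at both ends. Choose $\alpha$ to be half a period of a sine in $A$ between two radii $r_1<r_2$, and zero elsewhere. Since $w\le1$, the result is
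\begin{equation}
\boxed{\ |C|\,\big|A_t(r_2)-A_t(r_1)\big|\ \le\ 2\pi\max_{r_1\le r\le r_2}\sigma(r)\ }
\label{eq:bound}
\end{equation}
for all $r_2>r_1\ge r_h$. A brane which violates it has an exponentially growing helical fluctuation.

\subsection{Consequences for insulating phases}
\label{sec:nogo}

The charge susceptibility at fixed entropy is $\chi=\rho/\mu$, where
\begin{equation}
\frac1{\chi(r_h)}=\int_{r_h}^\infty\frac{dr}{r^3Y}=\int_{r_h}^\infty\frac{w\,dr}{r^2\sigma}\,.
\label{eq:chi}
\end{equation}
For a given model and a given $k$, the functions $\sigma(r)$ and $\chi(r)$ do not depend on the state. With $r_1=r_h$ the bound reads
\begin{equation}
|\sigma^\cB|\left(1-\frac{\chi(r_h)}{\chi(r_2)}\right)\le2\pi\max_{[r_h,r_2]}\sigma\,.
\label{eq:bound2}
\end{equation}

Consider a continuous family of stable branes, with any densities, along which $r_h$ decreases to $r_*\ge0$ and $\sigma_{DC}\to0$. By Eq.~(\ref{eq:DC}), $\sigma(r)\to0$ as $r\to r_*$. Suppose that $\chi\to0$ as well. In Eq.~(\ref{eq:bound2}) we take first $r_h\to r_*$ and then $r_2\to r_*$, and obtain $\sigma^\cB\to0$. By Eq.~(\ref{eq:anom}), \emph{all the anomalous conductivities vanish in a stable incompressible insulating limit.}

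Incompressibility is automatic in two cases. If $r_*>0$, the smooth function $Y$ has a zero at $r_*$ and the integral~(\ref{eq:chi}) diverges. If $r_*=0$ and $w$ is bounded away from zero, it diverges too. So in the class~(\ref{eq:action}) there is no stable anomalous insulator at a finite value of $k/r_h$. For $w=1$ there is none at all, whatever $V$ and $Y$ are.

For the benchmark model of~\cite{BP}, $w=1$ and $Y=e^{-\beta X}$ with $\beta>0$, we can say more. Put
\[
x=1-\frac A\mu=\frac{e^{\beta X}-1}{e^{\beta X_h}-1}\,,\qquad X_h=\frac{k^2}{r_h^2}\,.
\]
Convexity gives $x\le X/X_h$, and also $x\le e^{\beta(X-X_h)}$. Therefore $\sigma\le\sigma(r_h)x^{-3/2}$. For $\alpha=x^3(1-x)$, the integrals of $\alpha^2$, $(\partial_x\alpha)^2$ and $\alpha^2/x^3$ over $(0,1)$ are $1/252$, $3/35$ and $1/60$. Equation~(\ref{eq:master}) gives $|\sigma^\cB|\le504\,\sigma(r_h)/\sqrt{700}$, and so
\begin{equation}
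\sigma_{DC}>|\sigma^\cB|/20
\end{equation}
in every stable state, for all $V,\beta,k,T$ and $\mu$.

The truncated model~(\ref{eq:Jmodel}) fails for a simpler reason. Its DC conductivity vanishes at $w(r_h)=0$. Already for $0<w(r_h)<1/2$ the coefficient of $p^2$ in Eq.~(\ref{eq:Etrial}) is negative near the horizon. Data~(\ref{eq:trial}) with $\alpha$ supported there have $\cE_1<0$ at large $p$, for any $C$. That brane becomes unstable before it reaches the insulating locus.

\section{A stable anomalous insulator}

\subsection{Couplings and conductivities}

Section~\ref{sec:nogo} leaves one possibility: a compressible state with $r_h\to0$, in a model where $w$ becomes arbitrarily small. We realize it with
\begin{equation}
V=12\epsilon\left[1-(1+X)^{-1/4}\right],\qquad Y=\frac{(1+X)^3}{Z^3}\,,\qquad w=\frac{Z^4}{(1+X)^3}\,,\qquad Z=e^{1-\sqrt{1+X}}\,.
\label{eq:model}
\end{equation}
The function $\ell=(1/w-1)/X$ is smooth and positive, and $\sigma=rZ$. We allow any $C\neq0$ and any $r_h>0$, and require
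\begin{equation}
0<\epsilon<\epsilon_0\,,\qquad 0<\hat\epsilon\equiv\frac{\rho^2}{\epsilon k^6}<\epsilon_0\,,\qquad |C\rho|<k^3\,,
\label{eq:range}
\end{equation}
where $\epsilon_0$ is a sufficiently small number. Below, $c$ denotes numerical constants. Neither $c$ nor $\epsilon_0$ depends on the parameters or on the momentum.

We shall use
\[
v=\frac{XV_X}3=\frac{\epsilon X}{(1+X)^{5/4}}\,,\quad q=-\frac{XV_{XX}}{V_X}=\frac{5X}{4(1+X)}\,,\quad l_1=\frac{XY_X}Y\,,\quad l_2=X^2Y\Big(\frac1Y\Big)_{XX}.
\]
Here $e/v=\frac12\hat\epsilon Z^3X^2(1+X)^{-7/4}$, while $l_1$ and $l_2$ grow at most as powers of $X$. For small $\epsilon_0$ it follows that, for all $X>0$,
\begin{equation}
e\,(1+l_1^2+|l_2|)\le c\,\hat\epsilon\,v\,,\qquad m=v-\frac{el_1}3\ge\frac v2\ge e\,,\qquad U\le\frac38\,.
\label{eq:small}
\end{equation}
Thus every $r_h>0$ gives a regular brane with $m>0$. The temperature takes all positive values, and $T\simeq(1-\epsilon)r_h/\pi$ as $r_h\to0$. Equations~(\ref{eq:DC}) and~(\ref{eq:anom}) give
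\begin{equation}
r_hZ(X_h)\le\sigma_{DC}\le2r_hZ(X_h)\,,\qquad \sigma^\cB=\frac{C\rho}{2k^2}\int_0^{X_h}\frac{Z^3\,dX}{(1+X)^3}\,.
\end{equation}
At fixed $\rho$ this is the behaviour~(\ref{eq:main}), with $\Delta=(1-\epsilon)k/\pi$. The other three anomalous conductivities also have nonzero limits. It remains to show that the energy is positive in each helicity sector.

\subsection{Tensor and vector channels}

Each tensor mode has ${\cal L}=\frac{r^3}2[\dot h^2/f-fh'^2-(\partial_zh)^2/r^2-2mh^2]$, and its energy is positive.

For the other channels we need a Hardy inequality. Let $\Omega(r)\ge0$ be nondecreasing, let $j\ge1$, and suppose that $\Omega r^{j-1}f\varphi^2\to0$ at the boundary. Expanding $\int\Omega r^jf(\varphi'+\varphi/r)^2\ge0$ and integrating by parts,
\begin{equation}
\int\Omega r^jf\varphi'^2\,dr\ \ge\ \int\Omega r^j(rb'+jb)\varphi^2\,dr\ \ge\ \frac12\int\Omega r^j\varphi^2\,dr\,.
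\label{eq:hardy}
\end{equation}
The last step uses $rb'+b=4-U/3-3b\ge1/2$.

In the vector channel we have pointwise
\[
\frac{\sigma w}{r^2}(\partial_za)^2-CA_t'\,a\cdot\nabla\times a\ \ge\ -\frac{C^2A_t'^2r^2}{4\sigma w}a^2=-\frac{C^2\rho^2}{4(r^2+k^2)^3}\,rZa^2\ \ge\ -\frac14rZa^2\,.
\]
Since $a=O(r^{-2})$, Eq.~(\ref{eq:hardy}) applies with $\Omega=Z$ and $j=1$, and gives $\int\sigma fa'^2\ge\frac12\int rZa^2$. Hence $\cE_1$ is positive, and so is $\cE$.

\subsection{Scalar channel}

Scalar fluctuations have $F\wedge F=0$, so the Chern-Simons term plays no role. At $p=0$ the modes with $SO(3)$ spin one or two are covered above, and the singlets only change the constants in Eq.~(\ref{eq:bg}). We therefore take $p\neq0$.

We use the canonical energy identity~\cite{HW,Keir}. When the mass, charge and horizon area are unchanged at first order, as they are for $p\neq0$, $\cE$ is gauge invariant and equals the second order change of the mass at fixed charge and horizon area. We evaluate it with a foliation of constant mean curvature, a method taken from work on the Penrose inequality~\cite{Bray,Amb}.

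\subsubsection{The energy.}
As in~\cite{HW}, we choose a maximal time slice. The Hamiltonian constraint is then ${}^{(4)}\!R+12=K_{ij}K^{ij}+\cU$, where $\cU$ is the matter energy density. We write the spatial metric as
\begin{equation}
N^2dr^2+r^2\left[e^{2\psi}(dx_1^2+dx_2^2)+e^{-4\psi}(dz+N^zdr)^2\right],
\end{equation}
where each leaf $r=\textrm{const}$ has constant mean curvature $H(r)$, and $H(r_h)=0$. In the background $H^2=9b$. Define
\[
P=\tfrac23p^2\,,\qquad n=r^3b'\,,\qquad\Lambda=P+n>0\,.
\]
A displacement $r\to r(1+\zeta)$ changes $H$ by $3\Lambda\zeta/(2r\sqrt f)$, so this gauge is reached algebraically. Normalizable fluctuations have $\delta H=O(r^{-4})$ in the Fefferman-Graham gauge, so $\zeta$ and $\psi$ are $O(r^{-2})$.

Since $NH=3/r-\partial_zN^z$, we have $N=3(1+\nu)/(rH)$ with $\nu=-r\partial_zN^z/3$. The Gauss equation reads
\begin{equation}
{}^{(4)}\!R={}^{(3)}\!R-\frac{2H'}N-\frac43H^2-|\Theta|^2-\frac{2\nabla^2N}N\,,
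\label{eq:gauss}
\end{equation}
where $\Theta$ is the traceless second fundamental form of the leaf and $\nabla^2$ is its Laplacian. To the orders needed,
\[
|\Theta|^2=6f(\psi'-\nu/r)^2\,,\qquad \delta\,{}^{(3)}\!R=4p^2\psi/r^2\,,\qquad\langle{}^{(3)}\!R\rangle=2p^2\langle\psi^2\rangle/r^2\,.
\]
Let ${\cal M}=3r^4-r^4H^2/3$. Averaging the constraint over a leaf gives, through second order,
\begin{equation}
{\cal M}'=r^3\Big\langle\cU+K_{ij}K^{ij}+6f\Big(\psi'-\frac\nu r\Big)^2+\frac{2p^2}{r^2}(\nu^2-\psi^2)+3rb'\nu^2\Big\rangle\,.
\label{eq:mass}
\end{equation}
The value ${\cal M}(r_h)=3r_h^4$ is fixed by the area. At infinity, the change of ${\cal M}$ is the change of the Brown-York mass density, because the displacement $\zeta$ alters the average of $H$ only by $O(r^{-6})$. Hence $\cE$ is the integral of the second order part of Eq.~(\ref{eq:mass}).

For the matter fields, write $\phi^3=k(z+\xi)$ and $\theta=\partial_z\xi$. Let $\rho(1+\eta)/r^3$ be the electric displacement normal to the leaves. Then $\langle\theta\rangle=0$, and $\langle\eta\rangle=0$ by Gauss's law. The part of $X$ built from spatial gradients is
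\[
X_s=X\left\{1+\tfrac23\theta+\tfrac13\left[12\psi^2+8\psi\theta+\theta^2+r^2f(\xi'-N^z)^2\right]\right\}.
\]
The scalar velocity, the magnetic field and the tangential electric displacement add non-negative quadratic terms to $\cU$. This is because $M>0$, $Y>0$ and $\ell\ge0$, while terms of the Lagrangian linear in the velocity drop out of the energy. What is left of $\cU$ is $V(X_s)+\rho^2(1+\eta)^2/(2r^6Y(X_s))$. Its expansion gives
\begin{align}
\delta\cU&=2m\theta+2e\eta\,,\\
\cU^{(2)}&\ge m\left[12\psi^2+8\psi\theta+\theta^2+r^2f(\xi'-N^z)^2\right]-\tfrac23qv\theta^2+e\left[\eta^2-\tfrac43l_1\theta\eta+\tfrac29l_2\theta^2\right].
\end{align}

We now introduce the shear strain $\Sigma=\theta+3\psi$, which is gauge invariant and $O(r^{-4})$, together with
\[
y=r^2v\,,\quad Q=P+y\,,\quad\tau=Q/\Lambda\,,\quad D_\psi=r\psi'-\nu\,,\quad D_\theta=r\theta'+3\nu=r\partial_z(\xi'-N^z)\,.
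\]
By Eq.~(\ref{eq:gauss}), the linearized constraint is $\Lambda\nu+2P\psi=r^2\delta\cU/3$, that is
\begin{equation}
\nu=-2\tau\psi+\frac{\cal R}\Lambda\,,\qquad{\cal R}=\tfrac23y\Sigma+\tfrac23r^2e\left(\eta-\tfrac13l_1\theta\right).
\label{eq:nu}
\end{equation}
We insert $12\psi^2+8\psi\theta+\theta^2=\frac43\Sigma^2-\frac13\theta^2$ in $\cU^{(2)}$, and bound the terms containing $e$ by Eq.~(\ref{eq:small}). The result is
\begin{align}
\frac\cE3\ge\int r\,dr\,\Big\langle&2fD_\psi^2+\frac{yf}{9P}D_\theta^2+\Lambda\nu^2-(Q+2qy)\psi^2+\frac{3-2q}9y\Sigma^2\nonumber\\
&+\frac23(1+2q)y\psi\Sigma+\frac{r^2e}4\eta^2-c\hat\epsilon y(\psi^2+\Sigma^2)\Big\rangle\,.
\label{eq:Es}
\end{align}

\subsubsection{Positivity.}
We have $0\le q\le5/4$, $ry'=2qy$ and $y\le\epsilon r^2$. Equation~(\ref{eq:b}) gives $(r^2n)'\ge ry\ge\frac29(r^2y)'$, and $n\ge y$ at the horizon. Hence $n\ge2y/9$ and $\tau\le9/2$.

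One half of the term $2fD_\psi^2$ controls $\Sigma$. Since $r\Sigma'=3D_\psi+D_\theta$, the Cauchy-Schwarz inequality gives $D_\psi^2+yD_\theta^2/(9P)\ge yr^2\Sigma'^2/(9Q)$. The function $y/Q$ is nondecreasing, so Eq.~(\ref{eq:hardy}) with $j=3$ yields
\begin{equation}
\int r\,dr\,f\Big(D_\psi^2+\frac y{9P}D_\theta^2\Big)\ge\int r\,dr\,\frac{yr^2}{18Q}\Sigma^2\,.
\label{eq:half1}
\end{equation}

The other half controls $\psi$. Let $s=\min\{Q/(2r^2),1/16\}$. We expand $(D_\psi+2s\psi)^2\ge0$ and integrate by parts. The boundary term $sr^2f\psi^2$ vanishes at both ends, and so
\begin{equation}
\int r\,dr\,fD_\psi^2\ge\int r\,dr\left\{\left[2sn+2f(4s+rs')-4s^2f\right]\psi^2+4sf\psi\nu\right\}.
\label{eq:half2}
\end{equation}

We insert Eqs.~(\ref{eq:nu}), (\ref{eq:half1}) and~(\ref{eq:half2}) in Eq.~(\ref{eq:Es}) and drop ${\cal R}^2/\Lambda\ge0$. The coefficient of $\psi{\cal R}$ is $4sf/\Lambda-4\tau$, which is bounded because $sf/\Lambda\le\tau/2$. Using Eq.~(\ref{eq:small}) again,
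\begin{equation}
\frac\cE3\ge\int r\,dr\,\Big\langle\Gamma\psi^2+\frac y{18}\Big(1+\frac{r^2}Q\Big)\Sigma^2-cy|\psi\Sigma|+\frac{r^2e}8\eta^2-c\hat\epsilon y(\psi^2+\Sigma^2)\Big\rangle\,,
\label{eq:Es2}
\end{equation}
where
\[
\Gamma=2sn+2f(4s+rs')-4s^2f-8sf\tau+4\tau Q-Q-2qy\,.
\]
There are two regions to consider. Where $s=Q/(2r^2)$ we have $4s+rs'=(Q+qy)/r^2$. With $n=r^2(4-U/3-4b)$ this gives
\[
\Gamma=Q\left[3-2b-\frac U3-2sb+4\tau(1-b)\right]-2qy(1-b)\ \ge\ \frac Q4\,,
\]
since $U/3\le1/8$, $2s\le1/8$ and $2qy\le5Q/2$.

Where $s=1/16$ we have $f\le r^2\le8Q$ and $y\le8\epsilon Q$. Using $\Lambda/8+4Q^2/\Lambda\ge\sqrt2\,Q$ and $1-\tau\ge-y/\Lambda$,
\[
\Gamma=\frac n8+4\tau Q+\frac f2(1-\tau)-\frac f{64}-Q-2qy\ \ge\ \Big(\sqrt2-\frac54\Big)Q-21y\ \ge\ \frac Q8
\]
for small $\epsilon_0$. So $\Gamma\ge Q/8$ everywhere.

Finally, $cy|\psi\Sigma|\le Q\psi^2/16+4c^2\epsilon\,yr^2\Sigma^2/Q$, and $y\le Q$. For small $\epsilon_0$ the negative terms of Eq.~(\ref{eq:Es2}) are absorbed, and we arrive at
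\begin{equation}
\frac\cE3\ge\int r\,dr\,\Big\langle\frac Q{32}\psi^2+\frac y{36}\Sigma^2+\frac{r^2e}8\eta^2\Big\rangle\,.
\end{equation}
If $\cE=0$, then $\psi=\Sigma=\eta=0$, and $\nu=0$ by Eq.~(\ref{eq:nu}). The non-negative terms which we dropped also vanish, so the fluctuation is pure gauge.

We conclude that \emph{in the range~(\ref{eq:range}) the black branes of the model~(\ref{eq:model}) have positive energy, and hence no growing modes, in every channel, at every momentum and at every $T>0$.}

\section{Discussion and conclusions}

The anomaly fixes the anomalous conductivities as functions of $\mu$, but it also limits the values of $\mu$ which a poor conductor can sustain. In the theories~(\ref{eq:action}) this limit is Eq.~(\ref{eq:bound}). It shows that a stable homogeneous insulator with anomalous transport must be compressible, and that it cannot occur at a finite value of $k/r_h$.

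Compressible examples do exist. In the model~(\ref{eq:model}) the radial permittivity $Y$ grows in the infrared and screens the electric field that drives the helical instability. At the same time the transverse permittivity $Yw$, which sets the ohmic conductivity, goes to zero. The separation of anomalous from dissipative transport proposed in~\cite{Megias,CFLM} is thus realized in a linearly stable phase, with $\sigma^\cB/\sigma_{DC}$ growing exponentially at low temperature. The disorder strength need not be tuned to a critical value, and the entropy vanishes as $T^3$.

Our results concern linear stability in classical gravity, and they do not exclude a first order transition to another phase. The couplings~(\ref{eq:model}) are phenomenological, and we have not optimized $\epsilon_0$ or the constants in the bounds. It would be interesting to include the gauge-gravitational anomaly perturbatively, and to compute the conductivities in the phases reached when the bound is violated.

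\end{document}
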